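\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{The exact price of linear reception in\\ mmWave/sub-THz multi-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miretti, Caire, and Sta\'nczak showed that phase diversity with an Alamouti layer lets a linear receiver recover part of the capacity of a multi-point channel with random blockages. We determine how much any scheme of this kind can recover. Over all linear space-time schemes without channel knowledge at the transmitters, of any block length and with any number of streams, the smallest gap to capacity that can be guaranteed for all blockage probabilities tends to $\log 2-1+\gamma$ nats ($0.39$ bit) as the number of transmitters grows. This holds at every per-transmitter SNR, for both ergodic and outage rates. For $L$ transmitters with unknown unequal gains, the optimal high-SNR gap is exactly $\sum_{m=2}^{L-1}1/m-\log(L/2)$. These constants were known to be achievable by randomized Alamouti coding; our contribution is the matching converse. It rests on a sharp inequality for the expected log-determinant of a Gaussian matrix with arbitrary covariance and a circular symmetry.
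\end{abstract}

\section{Introduction}
A mmWave/sub-THz link is easily cut by an obstacle, so a receiver is best served by several transmitters at once. At these frequencies the transmitters can hardly align their phases, and the data rates leave little room for joint decoding. This favors schemes that need no channel knowledge at the transmitters, and only a linear filter and a scalar decoder at the receiver. This study asks how much rate such schemes must give up.

\subsection{Summary of prior studies}
Miretti, Caire, and Sta\'nczak \cite{mcs} model the problem by an intermittent block fading channel. Its ergodic capacity is $\E[\log(1+\alpha P)]$, where $\alpha$ counts the non-blocked transmitters and $P$ is the per-transmitter SNR. Their main result \cite[Props.~5--7]{mcs} is that phase diversity \cite{dammann} makes the instantaneous rate converge to
\begin{equation}\label{eq:Rbar}
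\bar R(\alpha),\qquad \bar R(i):=\E\Big[\log\Big(1+P\big|\textstyle\sum_{l=1}^{i}e^{j\theta_l}\big|^2\Big)\Big],
\end{equation}
with independent uniform phases $\theta_l$, and that a similar limit holds when two clusters of transmitters share an Alamouti code \cite{alamouti}.

Related schemes were studied earlier for co-located antennas. Narula, Trott, and Wornell \cite{narula} showed that random beamforming loses at most $0.83$ bit. Wu, Ma, and So \cite{wms} and Domanovitz and Erez \cite{de} lowered this to $0.39$ bit by adding an Alamouti layer, and computed the gap of that scheme for each number of antennas. Sirkeci-Mergen and Scaglione \cite{sms} proposed randomized space-time codes in which each node draws its own weights.

\subsection{Limitations of prior studies}
These results evaluate particular schemes. Both phase diversity schemes of \cite{mcs} lose a full bit at high SNR on some blockage patterns, and \cite{mcs} leaves open what quasi-orthogonal or linear dispersion codes \cite{hh} could add. The scheme of \cite{wms,de} is described in \cite{de} as the best one known, on the basis of comparisons with specific alternatives. The nonexistence of rate-one orthogonal designs for more than two antennas \cite{lx,wx} gives no quantitative bound for codes that are only approximately orthogonal and may be arbitrarily long. To our knowledge, no converse matching the $0.39$ bit gap was available.

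\subsection{Contributions of this study}
Let $\gamma$ be Euler's constant and $\psi$ the digamma function, and put
\begin{align*}
\Delta&:=\log 2-\psi(2)=\log2-1+\gamma\approx 0.2704\text{ nat}\approx 0.39\text{ bit},\\
\Delta_L&:=\Delta+\psi(L)-\log L=\sum_{m=2}^{L-1}\frac1m-\log\frac L2\qquad(L\ge2).
\end{align*}
Our main result, Proposition~\ref{prop:main}, shows that $\Delta$ is the optimal gap on the channel of \cite{mcs} as $L\to\infty$, among all linear schemes with linear receivers. Proposition~\ref{prop:gains} shows that $\Delta_L$ is the optimal high-SNR gap for each $L$ when the path gains are arbitrary. In particular, the worst-case gap of \cite{wms,de} cannot be improved. We assume no orthogonality, no bound on the block length or number of streams, and no particular division of power among streams. The main tool is a sharp determinant inequality, Proposition~\ref{prop:det}.

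We also show that a simple variant of phase diversity attains the gap $\Delta$ and strictly improves on \eqref{eq:Rbar} for all $\alpha\ge2$ and $P>0$, and that the gap disappears if the transmitters know the blockages.

\subsection{Outline and notation}
Section~\ref{sec:model} defines the channel and the class of schemes. Sections~\ref{sec:schemes} and~\ref{sec:limits} give the achievable rates and the converses, and Section~\ref{sec:time} treats timing offsets. The longer proofs are in the Appendix.

Logarithms are natural and $j=\sqrt{-1}$. For a matrix $M$, we write $\overline M$ for the conjugate, $M^*$ for the conjugate transpose, $s_i(M)$ for the singular values, and $\|M\|_F$, $\|M\|_{\op}$, $\|M\|_1$ for the Frobenius, operator, and nuclear norms. A random variable $\Gamma_a$ has density proportional to $x^{a-1}e^{-x}$ on $(0,\infty)$, so that $\E[\log\Gamma_a]=\psi(a)$.

\section{Intermittent block fading channels}\label{sec:model}
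\subsection{Channel model and capacity}
We use the model of \cite{mcs}. Within a fading block, the receiver observes
\[
y[m]=\sum_{l=1}^L h_lx_l[m]+z[m],\qquad h_l=\beta_le^{j\theta_l},
\]
where $z[m]\sim\CN(0,1)$ is white noise. The phases $\theta_l$ are uniform, $\beta_l\in\{0,1\}$ vanishes with probability $p_B$, and all these variables are independent. We set $\alpha:=\sum_l\beta_l$. Each transmitter has power $P>0$. The receiver knows $h=(h_1,\dots,h_L)$ and, unless stated otherwise, the transmitters do not. Fading blocks are as long as the scheme requires. The ergodic and outage benchmarks of \cite[Props.~1 and~2]{mcs} are
\[
C=\E[\log(1+\alpha P)],\qquad C_{\out}=\sup_{\rho\ge0}\rho\,\Prob\big(\log(1+\alpha P)\ge\rho\big).
\]

\subsection{Linear schemes}
A \emph{linear scheme} is a tuple $\mathcal B=(B_1,\dots,B_L)$ of matrices in $\mathbb C^{n\times k}$ with $\|B_l\|_F^2\le nP$, where $n$ and $k$ are arbitrary. Over $n$ channel uses, transmitter $l$ sends $B_lu$, where $u\sim\mathcal N(0,I_k)$ holds $k$ real streams. This covers all linear dispersion codes. Block diagonal matrices cover frames of pseudo-random precoders, such as phase diversity.

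Let $N:=2n$. Stacking the received block on its conjugate gives a channel with noise covariance $I_N$ and matrix
\begin{equation}\label{eq:H}
H(h):=\begin{bmatrix}\sum_lh_lB_l\\[2pt] \overline{\sum_lh_lB_l}\end{bmatrix}\in\mathbb C^{N\times k}.
\end{equation}
The best linear estimate of $u_i$ has mean square error $[(I+H^*H)^{-1}]_{ii}$. Scalar decoding, with residual interference treated as noise, therefore gives the instantaneous rate
\begin{equation}\label{eq:r}
r(h):=-\frac1N\sum_{i=1}^k\log[(I+H^*H)^{-1}]_{ii}\ \le\ \frac1N\log\det(I+HH^*),
\end{equation}
where the bound is Hadamard's inequality. Any other linear filter gives at most $r(h)$. The ergodic and outage rates are
\[
R:=\E[r(h)],\qquad R_{\out}:=\sup_{\rho\ge0}\rho\,\Prob(r(h)\ge\rho)\le R.
\]

\section{Practical transmission schemes}\label{sec:schemes}
\subsection{Spherical phase diversity}
We replace the random phases of \cite{mcs} by the spherical weights of \cite{sms}, redrawn for every Alamouti block as in \cite{wms,de}. A frame has $K$ blocks of two channel uses. Let $\xi_{l,\kappa}$ be independent, uniform on the unit sphere of $\mathbb C^2$, and known to the receiver. In block $\kappa$, transmitter $l$ sends
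\[
\begin{bmatrix}v_1&v_2\\-\overline{v_2}&\overline{v_1}\end{bmatrix}\xi_{l,\kappa},
\]
where $v_1,v_2\sim\CN(0,P)$ are the data symbols of that block. Each transmit signal is white with power $P$, and no clusters have to be assigned. Alamouti combining gives
\[
r(h)=\frac1K\sum_{\kappa=1}^K\log\Big(1+P\big\|\textstyle\sum_lh_l\xi_{l,\kappa}\big\|^2\Big).
\]
Let $\bar R_{\rm s}(h)$ be the mean of this rate over the weights.

\begin{proposition}\label{prop:ach}
Spherical phase diversity has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $r(h)\to\bar R_{\rm s}(h)$ as $K\to\infty$, uniformly on bounded subsets of $\mathbb C^L$.
\item $\bar R_{\rm s}(h)>\log(1+e^{-\Delta}P\|h\|^2)$ for all $h\in\mathbb C^L\setminus\{0\}$.
\item If $h_l=\beta_le^{j\theta_l}$, then $\bar R_{\rm s}(h)\ge\bar R(\alpha)$, with strict inequality for $\alpha\ge2$.
\end{enumerate}
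\end{proposition}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

The factor $e^{-\Delta}\approx0.763$ is a loss of $1.17$ dB. For comparison, $\bar R(2)=\log\big((1+2P+\sqrt{1+4P})/2\big)$ by \cite[Lemma~1]{mcs}, which is a loss of $3$ dB at high SNR. The Alamouti scheme of \cite{mcs} has that same rate when exactly two transmitters are non-blocked and they belong to one cluster.

\subsection{Transmission with blockage knowledge}
Transmitter selection in \cite{mcs} uses $\beta=(\beta_1,\dots,\beta_L)$ to activate one or two transmitters. With the same knowledge, the classical idea of frequency division among antennas (see, e.g., \cite{narula}) is lossless.

\begin{proposition}\label{prop:csit}
If the scheme may depend on $\beta$, a linear receiver achieves $r(h)=\log(1+\alpha P)$ in every state.
\end{proposition}
\begin{proof}
For $\alpha\ge1$ take $n=\alpha$. The $i$th non-blocked transmitter sends $v_ie^{j2\pi im/\alpha}$ at time $m$, with independent $v_i\sim\CN(0,P)$. A unitary discrete Fourier transform yields $\alpha$ parallel channels of SNR $\alpha P$.
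\end{proof}

\section{Fundamental limits of linear schemes}\label{sec:limits}
\subsection{A determinant inequality}
Multiplying $h$ by $e^{j\theta}$ rotates the two halves of \eqref{eq:H} in opposite directions. This symmetry alone forces the loss $\Delta$.

\begin{proposition}\label{prop:det}
Let $H\in\mathbb C^{N\times N}$ be a nonzero random matrix whose real and imaginary parts are jointly Gaussian and centered. Suppose that, for some diagonal matrix $\Sigma$ with entries $\pm1$, the matrix $e^{j\theta\Sigma}H$ has the law of $H$ for all real $\theta$. Then
\[
\frac1N\E\big[\log|\det H|^2\big]\le\log\frac{\E[\|H\|_F^2]}{N}-\Delta .
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:det}.
\end{proof}
Equality holds for $H=\left[\begin{smallmatrix}g_1&g_2\\-\overline{g_2}&\overline{g_1}\end{smallmatrix}\right]$ with independent $g_1,g_2\sim\CN(0,1)$.

\subsection{Optimal gap under blockage}
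Proposition~\ref{prop:det} concerns square Gaussian matrices, whereas a scheme may have many more than $N$ streams and our gains are not Gaussian. The next result removes both restrictions.

\begin{proposition}\label{prop:main}
Fix $P>0$.
\begin{enumerate}[label=(\roman*)]
\item For every $L$, some linear scheme with white transmit signals satisfies $r(h)\ge\log(1+e^{-\Delta}\alpha P)$ in every state. It has $C-R\le\Delta$ and $C_{\out}-R_{\out}\le\Delta$ for all $p_B$.
\item For every sequence of linear schemes indexed by $L$, there are blockage probabilities $p_B(L)\in(0,1)$ such that
\begin{equation}\label{eq:converse}
\liminf_{L\to\infty}\,(C-R)\ge\Delta,\qquad\liminf_{L\to\infty}\,(C_{\out}-R_{\out})\ge\Delta .
\end{equation}
\item If $\max_l\|B_l\|_{\op}^2=o(L)$, then \eqref{eq:converse} holds for every fixed $p_B\in[0,1)$.
\end{enumerate}
In particular,
\[
\lim_{L\to\infty}\inf_{\mathcal B}\sup_{p_B}\,(C-R)=\lim_{L\to\infty}\inf_{\mathcal B}\sup_{p_B}\,(C_{\out}-R_{\out})=\Delta .
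\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

White transmit signals have $\|B_l\|_{\op}^2\le P$, so (iii) covers them even if the scheme is designed for a known $p_B$. The condition $o(L)$ cannot be relaxed to $O(L)$: at $p_B=0$, the scheme of Proposition~\ref{prop:csit} needs no channel knowledge, has $\|B_l\|_{\op}^2=LP$, and loses nothing. Knowledge of the blockages does not increase capacity \cite[Cor.~1]{mcs}. Propositions~\ref{prop:csit} and~\ref{prop:main} show that, with a linear receiver, its worst-case value is exactly $\Delta$.

\subsection{Unequal path gains}
If the magnitudes $|h_l|$ are also unknown, the optimal gap can be found for every $L$. This is the setting of \cite{de}.

\begin{proposition}\label{prop:gains}
For $L\ge2$, let
\[
\delta_L(P):=\log(1+LP)-\sup_{\mathcal B}\ \min_{h\in\mathbb C^L:\,\|h\|^2=L}r(h).
\]
Then $\delta_L(P)\le\Delta_L$ for all $P$, and $\delta_L(P)\to\Delta_L$ as $P\to\infty$.
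\end{proposition}
\begin{proof}
See Appendix~\ref{app:gains}. The upper bound is due to \cite{wms,de}.
\end{proof}
For example, $\Delta_3\approx0.136$ bit and $\Delta_4\approx0.202$ bit. The scheme, including $n$ and $k$, may depend on $P$.

\begin{remark}
For codes of symbol rate at most one, i.e., $k\le N$, both converses also hold under joint decoding, with $r$ replaced by the log-determinant in \eqref{eq:r}. Indeed, the proofs use the linear receiver only to select $N$ columns in Lemma~\ref{lem:select}, and no selection is needed when $k\le N$.
\end{remark}

\section{Coarse time synchronization}\label{sec:time}
Proposition~\ref{prop:ach}(ii) allows arbitrary gains, so it applies to the OFDM model of \cite[Sec.~IV]{mcs}, with $K$ subcarriers and a cyclic prefix of length $D$. There, a residual delay with integer part $d_l$ and fractional part $\delta_l$ gives subcarrier $\kappa$ the gain
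\[
h_l[\kappa]=h_l\,e^{-j2\pi\kappa d_l/K}\big(1-\delta_l+\delta_le^{-j2\pi\kappa/K}\big).
\]
We send one randomized Alamouti block on each subcarrier, across two OFDM symbols.

\begin{corollary}
Fix any state, any delays covered by the prefix, and $\epsilon>0$. With probability at least $1-\exp(-2K\epsilon^2/\log^2(1+L^2P))$ over the weights, the instantaneous rate is at least
\[
\frac1{K+D}\sum_{\kappa=0}^{K-1}\log\Big(1+e^{-\Delta}\alpha P\cos^2\frac{\pi\kappa}K\Big)-\epsilon .
\]
\end{corollary}
\begin{proof}
We have $|h_l[\kappa]|^2=\beta_l\big(1-4\delta_l(1-\delta_l)\sin^2(\pi\kappa/K)\big)\ge\beta_l\cos^2(\pi\kappa/K)$. The subcarrier rates are independent and lie in $[0,\log(1+L^2P)]$. Apply Proposition~\ref{prop:ach}(ii) to their means, and then Hoeffding's inequality as in \cite[Prop.~11]{mcs}.
\end{proof}
This is the worst-case rate that \cite[Prop.~8]{mcs} obtains with vector decoding, up to $\epsilon$ and the same $1.17$ dB.

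\section{Conclusion}
Without channel knowledge at the transmitters, linear reception costs exactly $0.39$ bit in the worst case, and a randomized Alamouti layer already attains this limit. Longer or more elaborate linear codes cannot improve the guarantee. Our converses concern large $L$ or large $P$; they do not give the optimal rate when both are finite. They also leave open the best gap of schemes that are both tuned to one value of $p_B$ and concentrated enough to violate the condition in Proposition~\ref{prop:main}(iii).

\appendix
\subsection{Proof of Proposition~\ref{prop:ach}}\label{app:ach}
On a bounded set, the summands of $r(h)$ are uniformly bounded and uniformly Lipschitz in $h$. The strong law of large numbers on a countable dense subset therefore gives (i).

For the other parts we use the bisubharmonic comparison method of Baernstein and Culverhouse \cite{bc}. Identify $\mathbb C^2$ with $\mathbb R^4$. The bi-Laplacian of a radial function $\phi(s)$, $s=\|v\|^2$, is $16s^{-1}(s^3\phi'')''$. For $f(v):=\log(1+P\|v\|^2)$ it equals $-96P^2/(1+Ps)^4<0$. Let $w$ be a rotation invariant random vector with finite variance. Then $\phi(\|v\|^2):=\E[f(v+w)]$ is smooth and radial, with negative bi-Laplacian. Thus $s^3\phi''$ is strictly concave. It is $o(s)$ at zero, hence negative, and so $\phi$ is strictly concave.

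Take for $w$ the sum of all terms but one in $\sum_lh_l\xi_l$. By Jensen's inequality, multiplying the remaining term by an independent $\sqrt{\Gamma_2/2}$ cannot increase the mean of $f$, and it makes that term Gaussian. Doing this for each $l$ in turn gives
\[
\bar R_{\rm s}(h)\ge\E[\log(1+P\|h\|^2\Gamma_2/2)].
\]
Since $x\mapsto\log(1+e^x)$ is strictly convex and $\E[\log(\Gamma_2/2)]=-\Delta$, (ii) follows.

For (iii), let $\phi_m$ correspond to $w=\xi_1+\dots+\xi_m$. A real coordinate of $\xi_1$ has the form $\varrho\cos\theta$, with $\theta$ uniform and $\varrho\in(0,1)$ independent of it. Hence
\[
\phi_{m+1}(s)=\E[\phi_m(s+1+2\sqrt s\,\varrho\cos\theta)]\ge\E[\phi_m(s+1+2\sqrt s\cos\theta)],
\]
because the mean over $\theta$ is an even concave function of $\varrho$. The inequality is strict for $s>0$. Therefore $\E[\phi_{\alpha-i}(|\sum_{l\le i}e^{j\theta_l}|^2)]$ is nonincreasing in $i$, and drops strictly from $i=1$ to $i=2$. It equals $\bar R_{\rm s}(h)$ at $i=0$ and $\bar R(\alpha)$ at $i=\alpha$. \qed

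\subsection{Proof of Proposition~\ref{prop:det}}\label{app:det}
We begin with a scalar estimate. Define
\[
\chi(t):=2e^{-t}\sum_{m\ge3}\frac{t^{m-1}}{(m-1)\,m!}.
\]
\begin{lemma}\label{lem:kernel}
For $x,y>0$ and $z:=(x+y)/2$,
\[
\Lambda(x,y):=\int_0^\infty\frac{2zt^2e^{-t}-(t^2+xy)\chi(t)}{(t+x)^2(t+y)^2}\,dt\ \ge\ \frac{2-z}{200}.
\]
\end{lemma}
\begin{proof}
The denominator equals $(t^2+xy+2tz)^2$. It is at most $(t+z)^4$ and at least $(t^2+xy)\max(t^2,8tz)$. Termwise integration gives
\begin{align*}
\int_0^\infty\frac{\chi(t)}{t^2}dt&=\sum_{m\ge3}\frac2{m(m-1)^2(m-2)}=\frac72-\frac{\pi^2}3<0.22,\\
\int_0^\infty\frac{\chi(t)}{8t}dt&=\frac18\sum_{m\ge3}\frac2{m(m-1)^2}=\frac18\Big(\frac{\pi^2}3-3\Big)<\frac1{27}.
\end{align*}
Thus $\Lambda\ge g(z)-\min\{0.22,\,1/(27z)\}$, where, integrating by parts,
\[
g(z):=\int_0^\infty\frac{2zt^2e^{-t}}{(t+z)^4}dt=\frac23\int_0^\infty\frac{t^3e^{-t}}{(t+z)^3}dt .
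\]
For $a\in\{0,1\}$, H\"older's inequality gives
\[
\Gamma\Big(\frac{7+3a}4\Big)^4\le\int_0^\infty\frac{t^3e^{-t}}{(t+z)^3}dt\,\Big(\int_0^\infty t^a(t+z)e^{-t}dt\Big)^3=\frac32\,g(z)(z+1+a)^3 .
\]
Since $\Gamma(7/4)^4>0.71$ and $\Gamma(5/2)^4>3$, we get $g(z)\ge0.47/(z+1)^3$ and $g(z)\ge2/(z+2)^3$. The function $2z/(z+2)^3$ increases up to $z=1$ and then decreases. We distinguish four ranges.
\begin{itemize}
\item If $z\le1/4$, then $\Lambda\ge0.47(4/5)^3-0.22>1/100$.
\item If $1/4\le z\le2$, then $z\Lambda\ge0.043-1/27>1/200\ge z(2-z)/200$.
\item If $2\le z\le4$, then $z\Lambda\ge8/6^3-1/27=0$.
\item If $z\ge4$, then $\Lambda\ge-1/108\ge(2-z)/200$.
\end{itemize}
The claim holds in each range.
\end{proof}

The proof of the proposition compares the spectrum of $H^*H$ with the law of $\Gamma_2$, in the manner of Stein's method \cite{stein}. A first Gaussian integration by parts leaves one term of unknown sign, and a second one controls that term.

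\emph{Step 1: normalization.}
Let $W$ have i.i.d.\ $\CN(0,\epsilon)$ entries, independent of $H$. The map $\zeta\mapsto\log|\det(H+\zeta W)|$ is subharmonic and $e^{j\theta}W$ has the law of $W$, so adding $W$ does not decrease the expected log-determinant. It also preserves the hypothesis. Letting $\epsilon\to0$ at the end, we may assume that $H$ contains such a component. Then $\det H$ is a nonzero polynomial in Gaussian variables, so $\log|\det H|$ is integrable.

We now apply operator scaling \cite{gurvits}. Minimize $\E[\|U_1HU_2\|_F^2]$ over matrices with $|\det U_1|=|\det U_2|=1$ and $U_1\Sigma=\Sigma U_1$. The objective is at least $\epsilon\|U_1\|_F^2\|U_2\|_F^2$, so a minimizer exists, and it suffices to treat the minimizing matrix, again called $H$. The symmetry implies that $\E[HH^*]$ commutes with $\Sigma$. By the arithmetic--geometric mean inequality, minimality then forces both $\E[H^*H]$ and $\E[HH^*]$ to be multiples of $I$. After rescaling, both equal $2I$.

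Let $A$ be an independent copy of $H/\sqrt2$. Write $\av{M}:=N^{-1}\operatorname{Re}\E[\tr M]$, $\|M\|_2^2:=\av{M^*M}$, and $X:=H^*H$. We must prove that
\begin{equation}\label{eq:goal}
\av{\log X}\le\psi(2).
\end{equation}
We have $\E[A^*A]=\E[AA^*]=I$, and $T:=\E[A^*\Sigma A]$ is Hermitian with $\|T\|_{\op}\le1$. Differentiating the symmetry at $\theta=0$ gives, for every fixed $M$,
\begin{equation}\label{eq:circ}
\E[A^*\Sigma MA^*+A^*MA^*\Sigma]=0 .
\end{equation}

\emph{Step 2: first integration by parts.}
For $t>0$, define
\begin{gather*}
G:=(tI+X)^{-1},\quad\tilde G:=(tI+HH^*)^{-1},\quad Y:=HG=\tilde GH,\quad F:=\tilde GA-AG,\\
b(t):=\av{Y^*\Sigma YT},\qquad q(t):=\av{TGTG}.
\end{gather*}
A dot denotes the derivative with respect to $H$ in the direction $A$, so that
\[
\dot G=-GA^*Y-Y^*AG,\qquad\dot Y=t\tilde GAG-YA^*Y .
\]
Gaussian integration by parts reads $\av{H^*\Phi(H)}=2\av{A^*\dot\Phi}$ for smooth $\Phi$ with bounded derivative. With $\Phi=Y$ and $Z:=YA^*$, it gives
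\[
1-t\av G=2t\av{A^*\tilde GAG}-2\av{Z^2}=2t\av{G^2}-t\|F\|_2^2-2\av{Z^2}.
\]
Apply \eqref{eq:circ} with $M=Y$, conditionally on $H$, multiply by $\Sigma Y$, and take the trace. This shows $\av{Z\Sigma Z\Sigma}=-\av{Z^2}$. Hence $Z_-:=(Z-\Sigma Z\Sigma)/2$ satisfies $\av{Z_-^2}=\av{Z^2}$, and
\[
-2\av{Z^2}\le2\|Z_-\|_2^2=\|Z\|_2^2-\av{Z^*\Sigma Z\Sigma}=\av G-t\av{G^2}-b .
\]
Combining these relations,
\begin{equation}\label{eq:first}
\av{\ell_t(X)}\le-b-t\|F\|_2^2,\qquad\ell_t(x):=1-\frac{t+1}{t+x}-\frac t{(t+x)^2}.
\end{equation}

\emph{Step 3: second integration by parts.}
Since $b=\av{H^*\Sigma YTG}$, the choice $\Phi=\Sigma YTG$ gives
\[
\tfrac12b=t\av{A^*\Sigma\tilde GA\,GTG}-\av{(A^*\Sigma YA^*+A^*YA^*\Sigma)YTG}-\av{A^*\Sigma YTY^*AG}.
\]
The middle term vanishes by \eqref{eq:circ}. Substitute $\tilde GA=AG+F$ in the first term and $AG=\tilde GA-F$ in the last. The derivatives in $t$ are $q'=-2\av{TG^2TG}$ and $b'=-2\av{\Sigma YTY^*\tilde G}$. We obtain
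\begin{equation}\label{eq:second}
b-b'=-tq'+2\av{V^*F},\qquad V:=t\Sigma AGTG+YTY^*\Sigma A .
\end{equation}

Let $x_i$ be the eigenvalues of $X$ and $T_{ii'}$ the entries of $T$ in a corresponding orthonormal eigenbasis. Let $\omega$ be the expectation of the measure with mass $|T_{ii'}|^2/N$ at each point $(x_i,x_{i'})$. Then
\begin{equation}\label{eq:omega}
q=\int\frac{d\omega(x,y)}{(t+x)(t+y)},\qquad
\|V\|_2^2\le2t^2\|GTG\|_2^2+2\|YTY^*\|_2^2=2\int\frac{(t^2+xy)\,d\omega(x,y)}{(t+x)^2(t+y)^2}.
\end{equation}
Moreover, $T$ is deterministic and $\E[X]=2I$, so
\begin{equation}\label{eq:mean}
\int\Big(2-\frac{x+y}2\Big)d\omega=2\av{T^2}-\av{T^2X}=0 .
\end{equation}

\emph{Step 4: integration over $t$.}
Define the positive weights
\[
\mu(t):=\frac{t-1+e^{-t}}{t^2}=\int_0^1(1-v)e^{-tv}dv,\qquad\eta(t):=\frac{1-(1+t)e^{-t}}t .
\]
They satisfy $(t+1)\mu+(t\mu)'=1$, $\eta+\eta'=\mu$, and $(t\eta)'=te^{-t}$. Also $\int_0^a\mu\,dt=\log a+\gamma-1+o(1)$ as $a\to\infty$. Integration by parts thus yields
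\begin{equation}\label{eq:log}
\int_0^\infty\mu(t)\ell_t(x)\,dt=\int_0^\infty\Big(\mu(t)-\frac1{t+x}\Big)dt=\log x-\psi(2).
\end{equation}

We check convergence before using these identities. We have $\mu\le\min(1,1/t)$ and $|\ell_t(x)|\le(x+2)/(t+x)$. Since $\tr X$ and $\tr|\log X|$ are integrable, Fubini's theorem applies to \eqref{eq:log}, and $\int_0^\infty\mu\av G\,dt<\infty$. Each of $|b|$, $t|b'|$, $tq$, $t^2|q'|$, $t\|F\|_2^2$, and $t\|V\|_2^2$ is $O(\av G)$, and $\eta=O(\min(1,t)\mu)$. So the integrals below converge absolutely. Finally, $|b|\le\av{XG^2}$, $q\le\av{G^2}$, and $\eta\le\min(t,1/t)$. Hence the boundary terms $\eta b$ and $t\eta q$ vanish at infinity and, by bounded convergence, at zero.

By \eqref{eq:log}, \eqref{eq:first}, and \eqref{eq:second},
\begin{align}
\psi(2)-\av{\log X}&\ge\int_0^\infty\big(\mu b+t\mu\|F\|_2^2\big)dt
=\int_0^\infty\big(\eta(b-b')+t\mu\|F\|_2^2\big)dt\notag\\
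&=\int_0^\infty\big(te^{-t}q+2\eta\av{V^*F}+t\mu\|F\|_2^2\big)dt
\ge\int_0^\infty\Big(te^{-t}q-\frac{\eta^2}{t\mu}\|V\|_2^2\Big)dt,\label{eq:square}
\end{align}
where the last step completes the square. Next,
\[
\eta=\frac{e^{-t}}t\sum_{m\ge2}\frac{t^m}{m!},\qquad t\mu=\frac{e^{-t}}t\sum_{m\ge2}\frac{(m-1)t^m}{m!},
\]
so the Cauchy--Schwarz inequality gives
\[
\frac{2\eta^2}{t\mu}\le\frac{2e^{-t}}t\sum_{m\ge2}\frac{t^m}{(m-1)\,m!}=te^{-t}+\chi(t).
\]
Together with \eqref{eq:omega}, this shows that the last integral in \eqref{eq:square} is at least $\int\Lambda\,d\omega$. That quantity is nonnegative by Lemma~\ref{lem:kernel} and \eqref{eq:mean}, which proves \eqref{eq:goal}. \qed

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:main}
We work with sequences of random $N\times k$ matrices $M$. All dimensions may vary along a sequence, whose index is suppressed. Adding zero columns does not change \eqref{eq:r}, so we assume $k\ge N$. For a set $\J$ of columns, $M_\J$ is $M$ with the other columns set to zero. We say that $M$ has \emph{limit law} $\nu$ if the expected empirical distribution of the $N$ eigenvalues of $MM^*$ converges weakly to $\nu$. If $\E[\|M\|_F^2]\le N$, a limit law exists along a subsequence, and $\log(1+x)$ is uniformly integrable under these distributions.

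Define
\[
d(M):=\frac1N\E\Big[\sum_i\min\{1,s_i(M)\}\Big]=\frac1N\E\Big[\min_{Q}\big(\rank Q+\|M-Q\|_1\big)\Big],
\]
and call $M$ \emph{negligible} if $d(M)\to0$. The functional $d$ is subadditive, does not increase when columns are set to zero, and satisfies $d(cM)\le\max(1,|c|)d(M)$. Also,
\[
d(M)\le\E[\rank M]/N,\qquad d(M)\le\E[\|M\|_1]/N\le(\E[\|M\|_F^2]/N)^{1/2}.
\]
For $a\ge0$ and $0<\epsilon\le1$, Weyl's inequality gives
\begin{equation}\label{eq:weyl}
\E[\#\{i:s_i(M)>a+\epsilon\}]\le\E[\#\{i:s_i(M')>a\}]+N\,d(M-M')/\epsilon .
\end{equation}
In particular, negligible perturbations preserve limit laws.

The first lemma says that a linear receiver with a bounded gap effectively sees only $N$ streams. These streams may depend on the channel.

\begin{lemma}\label{lem:select}
Let $M$ have limit law $\nu$ and $\E[\|M\|_F^2]\le N$. Let $S\to\infty$, and suppose that the rate \eqref{eq:r} of $H=\sqrt SM$ satisfies $\E[r]\ge\log S-c$ for a constant $c$. Then $\int\log x\,d\nu\ge-c$, and there are sets $\G$ of $N$ columns, determined by $M$, such that $M_{\G^c}$ is negligible.
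\end{lemma}
\begin{proof}
The bound in \eqref{eq:r} gives $\int\log(x+\epsilon)\,d\nu\ge-c$ for each $\epsilon>0$. Letting $\epsilon\to0$ proves the first claim.

Let $m_i$ be the columns of $M$, let $Q:=S^{-1}I+MM^*$, and put
\[
p_i:=m_i^*Q^{-1}m_i=1-[(I+SM^*M)^{-1}]_{ii}.
\]
Then $\sum_ip_i\le N$ and $Nr=-\sum_i\log(1-p_i)$. Let $\G$ index the $N$ largest $p_i$, with ties broken by index. Fix $\epsilon\in(0,1)$ and let $k_\epsilon$ be the number of $i$ with $p_i>1-\epsilon$. For those $i$, and $S\ge1$, we use
\[
-\log(1-p_i)\le\log(1+S\|m_i\|^2)\le\log S+\|m_i\|^2 .
\]
For the others we use $-\log(1-p_i)\le p_i/\epsilon$. Summing gives
\[
\log S-c\le\frac{\E[k_\epsilon]}N\log S+1+\frac1\epsilon,
\]
so $\liminf\E[k_\epsilon]/N\ge1$. Since $(1-\epsilon)k_\epsilon\le N$, we have $\sum_{i\in\G}p_i\ge(1-\epsilon)\min(k_\epsilon,N)\ge(1-\epsilon)^2k_\epsilon$. As $\epsilon$ is arbitrary, $\E[\sum_{i\notin\G}p_i]=o(N)$. Finally,
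\[
\|M_{\G^c}\|_1\le\|Q^{1/2}\|_F\|Q^{-1/2}M_{\G^c}\|_F=\Big(\tr Q\sum_{i\notin\G}p_i\Big)^{1/2}.
\]
Since $\E[\tr Q]\le2N$, the Cauchy--Schwarz inequality gives $d(M_{\G^c})\to0$.
\end{proof}

We call $M(h)$ \emph{admissible} if it has the form \eqref{eq:H} with coefficients $\tilde B_l$ satisfying $\sum_l\|\tilde B_l\|_F^2\le n$.

\begin{lemma}\label{lem:core}
Let $M=M(h)$ be admissible with limit law $\nu$. Suppose that the entries of $h$ are i.i.d.\ and that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item they are $\CN(0,1)$;
\item they are uniform on the unit circle, and $M(h)-M^\flat(h)$ is negligible for some admissible $M^\flat$ whose coefficients satisfy $\max_l\|\tilde B_l^\flat\|_{\op}\to0$.
\end{enumerate}
If $M_{\G^c}$ is negligible for some sets $\G=\G(h)$ of $N$ columns, then $\int\log x\,d\nu\le-\Delta$.
\end{lemma}
\begin{proof}
Note that $\E[\|M\|_F^2]\le N$. We may assume that $\log x$ is $\nu$-integrable, so $\nu(\{0\})=0$.

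\emph{Step 1: the columns can be chosen independently of $h$.}
We use a perturbation argument in the spirit of Flanders' work on spaces of matrices of bounded rank \cite{flanders}. For any random set $\J$, apply \eqref{eq:weyl} with $a=0$ and $M'=M_{\G\cap\J}$. This gives
\begin{equation}\label{eq:sets}
\limsup\frac{\E[|\G\setminus\J|]}N\le\nu([0,\epsilon^2])+\frac1\epsilon\limsup d(M_{\J^c}).
\end{equation}
In case (a), let $h'$ be an independent copy of $h$. In case (b), let $h'_l:=j\sigma_lh_l$ with independent uniform signs $\sigma_l$. In both cases, $h^\vartheta:=h\cos\vartheta+h'\sin\vartheta$ has the law of $h$ for each $\vartheta$. Put $\G^\vartheta:=\G(h^\vartheta)$ and
\begin{equation}\label{eq:rot}
M^\vartheta:=M(h^\vartheta)=M\cos\vartheta+M(h')\sin\vartheta .
\end{equation}
For $\vartheta>0$ we have $d(M-M^\vartheta)\le2\vartheta$, and $M^\vartheta$ is negligible outside $\G^\vartheta$. Taking $\J=\G^\vartheta$ and $\epsilon=\sqrt\vartheta$ in \eqref{eq:sets} shows that
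\[
\tau(\vartheta):=\limsup\E[|\G\setminus\G^\vartheta|]/N\longrightarrow0\qquad\text{as }\vartheta\downarrow0 .
\]
For fixed small $\vartheta>0$, \eqref{eq:rot} shows that $M(h')$ is negligible outside $\G\cup\G^\vartheta$. Since $|\G^\vartheta\setminus\G|=|\G\setminus\G^\vartheta|$, the rank bound gives $\limsup d(M(h')_{\G^c})\le\tau(\vartheta)$. The left side does not depend on $\vartheta$, so it is zero. By \eqref{eq:rot}, every $M^\vartheta$ is then negligible outside $\G$. Applying \eqref{eq:sets} to $M^\vartheta$ and $\G^\vartheta$, with $\J=\G$, we obtain
\begin{equation}\label{eq:stable}
\E[|\G\,\triangle\,\G^\vartheta|]=o(N)\qquad\text{for every }\vartheta .
\end{equation}

We claim that $\E[|\G(h)\,\triangle\,\G(h'')|]=o(N)$ for an independent copy $h''$. In case (a), take $\vartheta=\pi/2$. In case (b), $h^\vartheta_l=h_le^{j\sigma_l\vartheta}$, so every bounded real function $f$ on the torus satisfies
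\[
\E[f(h^\vartheta)f(h)]=\sum_m|\hat f(m)|^2\prod_l\cos(m_l\vartheta).
\]
For $m\ne0$ and uniform $\vartheta$, the product has mean at most $2/\pi$. Thus, for uniform $\vartheta$,
\[
\E[(f(h^\vartheta)-f(h))^2]\ge(1-2/\pi)\,\E[(f(h'')-f(h))^2].
\]
Sum this over the indicators of the events $\{i\in\G(h)\}$. The claim follows from \eqref{eq:stable} and bounded convergence.

Fixing a suitable value of $h''$ yields deterministic sets $\J$ of $N$ columns with $\E[|\G\setminus\J|]=o(N)$, so $M_{\J^c}$ is negligible. We delete the columns outside $\J$ and, in case (b), replace $M$ by $M^\flat$. The resulting matrix is square and admissible, and still has limit law $\nu$.

\emph{Step 2: reduction to Gaussian gains.}
In case (b) we use Lindeberg's replacement method (see, e.g., \cite{chatterjee}). For $t>0$,
\[
f_t(M):=\frac1N\tr(tI+MM^*)^{-1}=\frac1{2N\sqrt t}\operatorname{Im}\tr\left(\begin{bmatrix}0&M\\M^*&0\end{bmatrix}-j\sqrt t\,I\right)^{-1}.
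\]
The resolvent has norm at most $t^{-1/2}$, so the third derivative of $f_t$ in a direction $Q$ is $O_t(\|Q\|_{\op}\|Q\|_F^2/N)$. As real vectors, $h_l$ and a $\CN(0,1)$ variable have the same first and second moments. Replacing the $h_l$ one at a time and using Taylor's formula changes $\E[f_t]$ by
\[
O_t\Big(\frac1N\sum_l\|\tilde B_l^\flat\|_{\op}\|\tilde B_l^\flat\|_F^2\Big)=o(1).
\]
These Stieltjes transforms determine the limit law, so we may assume that $M$ is Gaussian.

\emph{Step 3: passage to the limit law.}
Very small singular values could affect $\det M$ without affecting $\nu$. We control them by Gaussian regularization, as in \cite{sniady}. Choose $\epsilon\in(0,1)$ that is not an atom of $\nu$, and let $W$ be independent of $M$ with i.i.d.\ $\CN(0,\epsilon/N)$ entries. Condition on $M$. By unitary invariance of $W$, we may take $M$ diagonal. Let $m$ be the number of $i$ with $s_i(M)^2\le\epsilon$, and let $M_0$ and $W_0$ be the corresponding $m\times m$ blocks.

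The entries of $W$ outside $W_0$ are jointly circularly symmetric and independent of $W_0$. By subharmonicity, setting them to zero does not increase $\E_W[\log|\det(M+W)|]$. Likewise, $\E_W[\log|\det(\zeta M_0+W_0)|]$ is subharmonic and radial in $\zeta$, so setting $M_0$ to zero does not increase it. Finally, $|\det W_0|^2$ has the law of $(\epsilon/N)^m\Gamma_1\cdots\Gamma_m$ with independent factors. Using $\psi(i)\ge\log i-1$ and $m!\ge(m/e)^m$, we get
\[
\frac1N\E_W[\log|\det(M+W)|^2]\ge\frac1N\sum_{s_i(M)^2>\epsilon}\log s_i(M)^2+\frac mN\log\frac{\epsilon m}{e^2N},
\]
with $0\log0=0$. Now average over $M$ and apply Proposition~\ref{prop:det} to $M+W$, with $\Sigma=\operatorname{diag}(I_n,-I_n)$. With $\varrho:=\nu([0,\epsilon])$, convexity of $x\log x$ gives in the limit
\[
\log(1+\epsilon)-\Delta\ge\int_{x>\epsilon}\log x\,d\nu+\varrho\log\frac{\epsilon\varrho}{e^2}.
\]
As $\epsilon\to0$, we have $\varrho\to0$ and $\varrho|\log\epsilon|\le\int_{x\le\epsilon}|\log x|\,d\nu\to0$. The lemma follows.
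\end{proof}

We can now prove the three parts of the proposition.

\emph{Part (i).}
The states with $\alpha\ge1$ form a compact set. By Proposition~\ref{prop:ach}(i) and (ii), some finite frame satisfies $r(h)\ge\log(1+e^{-\Delta}\alpha P)$ on this set, and the bound is trivial for $\alpha=0$. Hence $r(h)\ge\log(1+\alpha P)-\Delta$ in every state, which implies both gap bounds.

\emph{Part (ii).}
We choose $p_B$ so that the scheme has little energy at the scale where Gaussian approximation fails. For large $L$, let $m$ be the largest integer with $m^{2m}<L$. The intervals $(m^{2i-1}P,m^{2i+1}P]$, $1\le i\le m$, are disjoint. Hence there is $\lambda=m^{2i}$ with the following property: if $e_l$ is the sum of the squared singular values of $B_l$ that lie in $(\lambda P/m,\lambda Pm]$, then $\sum_le_l\le LnP/m$. Set $p_B:=1-\lambda/L$, and call a blockage pattern \emph{typical} if
\[
\lambda/2\le\alpha\le2\lambda\qquad\text{and}\qquad\sum_l\beta_le_l\le\lambda nP/\sqrt m .
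\]
Since $m,\lambda\to\infty$, the inequalities of Chebyshev and Markov show that the pattern is typical with probability tending to one.

Fix any sequence of typical patterns. Keep only the non-blocked transmitters, put $S:=\alpha P\to\infty$, and let $M:=H/\sqrt S$, which is admissible. Split each $B_l$ along its singular value decomposition into the parts above, inside, and below the chosen interval.
\begin{itemize}
\item Each upper part has rank at most $n/(\lambda m)$. Together they contribute to $M$ a matrix of rank at most $2N/m$.
\item The middle parts contribute a matrix of mean squared Frobenius norm at most $2N/\sqrt m$.
\item Each lower part, divided by $\sqrt S$, has squared operator norm at most $2/m$.
\end{itemize}
So condition (b) of Lemma~\ref{lem:core} holds. Suppose that $\log(1+\alpha P)-\E[r\mid\beta]\le c<\Delta$ along a subsequence. Pass to a further subsequence with a limit law $\nu$. Lemmas~\ref{lem:select} and~\ref{lem:core} then give $-c\le\int\log x\,d\nu\le-\Delta$, a contradiction. Thus $\log(1+\alpha P)-\E[r\mid\beta]\ge\Delta-o(1)$ uniformly over typical patterns. For all other patterns this difference is nonnegative, by \eqref{eq:r} and Jensen's inequality. Averaging gives $\liminf(C-R)\ge\Delta$.

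For fixed $\epsilon\in(0,1)$, the inequalities of Jensen and Chebyshev give
\[
C\le\log(1+\lambda P),\qquad C_{\out}\ge\Big(1-\frac1{\epsilon^2\lambda}\Big)\log(1+(1-\epsilon)\lambda P).
\]
Therefore $C-C_{\out}\to0$. Since $R_{\out}\le R$, the outage bound follows.

\emph{Part (iii).}
Put $\lambda:=(1-p_B)L$, and call a pattern typical if $\alpha\ge\lambda/2$. For such patterns $\max_l\|B_l\|_{\op}^2/S\to0$, so condition (b) holds with $M^\flat=M$. The rest of the argument is unchanged. \qed

\subsection{Proof of Proposition~\ref{prop:gains}}\label{app:gains}
For completeness we recall the scheme of \cite{wms,de}. In each Alamouti block, take the weights $\xi_l$ to be the rows of $\sqrt{L/2}\,U$, where $U$ is a uniformly random $L\times2$ matrix with orthonormal columns. Using each $U$ together with all its cyclic row shifts meets the power constraint of every transmitter. The variable $\|U^{\mathsf T}h\|^2/\|h\|^2$ has the $\mathrm{Beta}(2,L-2)$ law (it equals one if $L=2$), so its mean logarithm is $\psi(2)-\psi(L)$. By the uniform convergence and convexity arguments of Appendix~\ref{app:ach}, the rate on the sphere $\|h\|^2=L$ converges uniformly to a value of at least $\log(1+e^{-\Delta_L}LP)$. Since $\Delta_L\ge0$, this gives $\delta_L(P)\le\Delta_L$.

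For the converse, let $c>\liminf_{P\to\infty}\delta_L(P)$. There is a sequence of schemes with $S:=LP\to\infty$ and $r(h)\ge\log S-c$ on the whole sphere. Let $h$ be uniform on the sphere and $M(h):=H(h)/\sqrt S$. Then $M$ is admissible and $\E[\|M\|_F^2]\le N$. Pass to a subsequence with limit law $\nu$. By Lemma~\ref{lem:select}, $\int\log x\,d\nu\ge-c$, and $M(h)$ is negligible outside a set $\G(h)$ of $N$ columns.

Let $\varrho:=\sqrt{\Gamma_L/L}$ be independent of $h$. Then $g:=\varrho h$ has i.i.d.\ $\CN(0,1)$ entries, and $M(g)=\varrho M(h)$ is negligible outside the same set, which is a function of $g$. The limit law of $M(g)$ is that of $\varrho^2x$, with $x\sim\nu$ independent of $\varrho$. Lemma~\ref{lem:core}(a) now gives
\[
-c+\psi(L)-\log L\le-\Delta,
\]
that is, $c\ge\Delta_L$. \qed

\end{document}
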